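\documentclass[12pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Search for $H\rightarrow WW^{*}$ with a Positive Lepton at the LHeC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study charged-current Higgs production at the LHeC followed by $H\to WW^*\to\ell^+\nu jj$. The sign of the lepton removes the charged-current single-$W$ and single-top backgrounds. A cut on its energy in the dijet rest frame keeps 91\% of the decays with an on-shell hadronic $W$, and its effect on any on-shell leptonic $W$ is found in closed form. From an analytic leading-order acceptance and published background cross sections, we estimate 460 signal and 1475 background events in 1 ab$^{-1}$. This gives $S/\sqrt B=12$ and $S/B=0.31$, against 3.8 and 0.002 in the cut-based four-jet search. The channel alone measures the signal strength to 9.6\%. Combined with the multivariate four-jet analysis, it improves the best existing LHeC projection from 6.2\% to 5.2\%. The projection is made at parton level and depends on stated assumptions about the detector and the background shapes, which we vary.
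\end{abstract}

\section{Introduction}

The coupling of the Higgs boson to the $W$ is a direct test of the mechanism that breaks the electroweak symmetry. At an electron-proton collider, the reaction $e^-p\to\nu_eHX$ with $H\to WW^*$ contains this coupling in both production and decay. Its rate relative to the Standard Model is the signal strength $\mu$.

Williams [11] studied the four-jet decay at the Large Hadron Electron Collider (LHeC) and reached an efficiency of 7.1--7.5\%. For 1 ab$^{-1}$ he found about 7500 signal events over $3.8\times10^6$ charged-current $W^-$ events, so that $S/\sqrt B=3.8$. QCD background lowered this to 2.2. The LHeC design report [2] went much further in the same final state, using boosted decision trees. It projects $\delta\mu/\mu=6.2\%$ for charged-current production, and the 2025 update [3] retains its Higgs projections. We take 6.2\% as the figure to improve.

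We use a different set of events,
\[
e^-p\to\nu_e\,H\,j,\qquad H\to W^-W^{+*},\qquad W^-\to jj,\qquad W^{+*}\to\ell^+\nu ,
\]
where $\ell=e,\mu$. When the electron turns into a neutrino, it passes a charge $-1$ to the rest of the event. This easily yields a $W^-$ or a top antiquark. To yield a $W^+$, the quarks must lose two units of charge, which a single quark line cannot do. The large backgrounds $\nu_eW^-j$ and $\nu_e\bar t$ therefore have no positive counterparts. What remains is mainly $W^+$ photoproduction with the electron lost in the beam pipe. There the leptonic $W$ is on shell, whereas in our signal it is not.

Several ingredients are known. The $\ell^+jjj$ signature and its backgrounds were studied in searches for Majorana neutrinos [4, 9]. Semileptonic Higgs decays were proposed for hadron colliders in [7]. The special role of the rest-frame energy in a boosted two-body decay is the subject of [1]. Our contribution is the selection and its sensitivity at the LHeC, for which we know of no earlier estimate.

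\section{Large Hadron Electron Collider}

We use the configuration of the Higgs studies in [2]: $E_e=60$ GeV, $E_p=7$ TeV, $s=1.68\times10^6$ GeV$^2$, electron polarization $-0.8$ and 1 ab$^{-1}$. The charged-current Higgs cross section is then 197 fb, or 110 fb without polarization. The proton moves along $+z$. We write $m=80.4$ GeV and $M=125$ GeV for the $W$ and Higgs masses.

The detector is described by three assumed efficiencies.
\begin{itemize}
\item Lepton identification: $\epsilon_\ell=0.95$.
\item Reconstruction of a hadronic $W$ between 70 and 90 GeV: $\epsilon_W=0.75$. This corresponds to a Gaussian resolution of 7.5 GeV folded with the $W$ line shape.
\item Separation of all objects by $\Delta R>0.4$, together with a $b$ veto: $\epsilon_{\rm sep}=0.90$. For comparison, two independent isotropic directions overlap with probability $0.4^2/6=2.7\%$. We apply this factor to the signal only.
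\end{itemize}
No tagger for electrons inside the beam pipe is assumed.

\section{Signal and Background Samples}

No events were generated for this work. The signal is calculated in Section 4, using a Higgs width of 4.1 MeV and $W$ branching fractions of 0.1086 per lepton flavour and 0.674 to hadrons.

Two backgrounds were simulated with MadGraph by Blaksley et al.\ [4, Tables I and II]. They used 7 TeV protons and the cuts
\begin{equation}\label{fid}
p_T^j>20\ \text{GeV},\quad |\eta_j|<5,\quad p_T^\ell>10\ \text{GeV},\quad |\eta_\ell|<2.5 .
\end{equation}
We adopt these cuts so that their results, shown in Table 1, can be used.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Process & $E_e=50$ GeV & $E_e=150$ GeV & Events used here\\
\hline
$\gamma p\to e^+\nu jjj$ & 5.576 fb & 27.13 fb & 16060\\
$e^-p\to e^+\nu\nu jjj$ & 0.1884 fb & 0.9478 fb & 977\\
\hline
\end{tabular}

\smallskip
Table 1: Published $ep$ Cross Sections and Yields for $E_e=60$ GeV
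\end{center}

Between the two energies the cross sections grow as $E_e^{1.44}$ and $E_e^{1.47}$. The growth should be steeper at the lower end, so we scale from 50 to 60 GeV with $E_e^2$. The last column also includes two lepton flavours and, for the charged current, a polarization factor of 1.8. We count all of the second row as background, although it may contain Higgs diagrams.

The process $\gamma\gamma\to W^+W^-$ with a recoiling quark has a real hadronic $W$. We add it separately, at the risk of counting it twice. The equivalent photon approximation [5] gives
\[
\sigma\simeq\Big(\frac{\alpha}{2\pi}\Big)^2L_eL_q\,\sigma_\infty\int\frac{dx}{x}F_2(x)\int_{4m^2/xs}^1\frac{dr}{r}K(r),
\]
\[
K(r)=(2+r)^2\ln\frac1r-2(1-r)(3+r).
\]
We have overestimated the $\gamma\gamma$ cross section by using its asymptote $\sigma_\infty=8\pi\alpha^2/m^2=81$ pb [8] down to threshold. Electron-side virtualities from $10^{-7}$ to 1 GeV$^2$ give $L_e=16$, and for the quark we take $L_q=\ln[2m^2/(20\text{ GeV})^2]=3.5$.

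At the five values of $x$ in Table 3 below, the inner integral is 0.25, 1.2, 3.2, 6.6 and 11.6. Taking $F_2\simeq F/2$ from that table gives $\sigma\simeq18$ fb. The branching fractions and the jet acceptance of Section 4.2 leave 1800 events.

\section{Event Selection}

Of the three jets, the one with the largest $E+p_z$ is called the tag jet. The other two form the $W$ candidate. We require:
\begin{enumerate}
\item one isolated $\ell^+$ and no other isolated charged lepton;
\item the cuts (\ref{fid}), $\Delta R>0.4$ and no $b$ tag;
\item missing transverse momentum above 15 GeV;
\item $70<m_{jj}<90$ GeV;
\item a lepton energy in the dijet rest frame below half the $W$ mass,
\[
E_\ell=\frac{m_{\ell jj}^2-m_{jj}^2}{2m_{jj}}<\frac m2 .
\]
\end{enumerate}
The last cut uses no neutrino momentum and is unchanged by a common rescaling of the jet energies. We calculate the acceptance as a product of decay and production factors, neglecting correlations between them.

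\subsection{Parton Level Distributions}

Consider $H\to W^-\ell^+\nu$ with the $W^-$ on shell [10]. Let $ma$ and $mb$ be the lepton and neutrino energies in the $W^-$ rest frame, and let $m_{\ell\nu}^2=\lambda m^2$. Momentum conservation gives
\[
\lambda=2(\Delta-a-b),\qquad \Delta=\frac{M^2-m^2}{2m^2}=0.7086,\qquad 0\le\lambda\le4ab .
\]
Contracting the lepton tensor with the $W^-$ polarization sum gives $m^2(\lambda+4ab)$. Hence
\[
d\Gamma=\frac{g^4m^4}{256\pi^3M^3}\,\frac{\lambda+4ab}{(1-\lambda)^2}\,db\,d\lambda,\qquad g^2=4\sqrt2\,G_Fm^2 .
\]
Put $h=\Delta-b$. The numerator becomes $4bh+(1-2b)\lambda$, and $\lambda$ runs up to $\Lambda=4bh/(1+2b)$. The integral over $\lambda$ is
\begin{equation}\label{w}
w(b)=(1-2b+4bh)\frac{\Lambda}{1-\Lambda}+(1-2b)\ln(1-\Lambda).
\end{equation}
This function gives both of the spectra we need. The lepton energy in the Higgs frame is $E^*=m^2h/M$. By the symmetry $a\leftrightarrow b$, the variable $a=E_\ell/m$ also has density proportional to $w$.

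\begin{center}
\begin{tabular}{|l|ccccccc|}
\hline
$b$ & 0.05 & 0.15 & 0.25 & 0.35 & 0.45 & 0.55 & 0.65\\
\hline
$w(b)$ & 0.0256 & 0.1509 & 0.2397 & 0.2311 & 0.1554 & 0.0678 & 0.0101\\
Fraction & 0.029 & 0.171 & 0.272 & 0.262 & 0.176 & 0.077 & 0.011\\
$E^*$ (GeV) & 34.1 & 28.9 & 23.7 & 18.5 & 13.4 & 8.2 & 3.0\\
$p_T>10$ GeV & 0.96 & 0.94 & 0.91 & 0.84 & 0.66 & 0 & 0\\
\hline
\end{tabular}

\smallskip
Table 2: Decay Spectrum and Lepton Acceptance
\end{center}

The midpoint rule gives $\int w\,db=0.0880$, so $\Gamma=43.2$ keV per flavour. The number of signal events before cuts is
\[
N=197000\times2\times\frac{43.2}{4100}\times0.674=2800 .
\]
Decays with an off-shell hadronic $W$ are not counted.

The last two columns show that cut 5 removes 9\% of the signal. The last row is the probability $\sqrt{1-(10\text{ GeV}/E^*)^2}$ that an isotropic lepton passes the $p_T$ cut when the Higgs has no transverse momentum. Its average is 0.77. A transverse boost loses some hard leptons and gains some soft ones, and we neglect the net change. Subtracting the full 9\% gives
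\[
A_\ell=0.68 .
\]

\subsection{W-jets Selection}

Let a parent have transverse momentum equal to $\sinh\xi$ times its mass. A massless daughter of rest-frame energy $E$ then has transverse momentum
\[
E\,\big(X,\ \sqrt{1-c^2}\,\sin\phi\big),\qquad X=\sinh\xi+c\cosh\xi .
\]
For an isotropic decay, $c\in[-1,1]$ and $\phi$ are uniform. Integration over $\phi$ gives
\begin{equation}\label{pt}
P(p_T<\rho E)=\frac1\pi\int_{-1}^1dc\,\arcsin\min\Bigg\{1,\sqrt{\frac{\max(\rho^2-X^2,0)}{1-c^2}}\Bigg\}.
\end{equation}

The $W^-$ is slow and isotropically emitted in the Higgs frame, so we treat it as unpolarized. The 20 GeV cut corresponds to $\rho\simeq1/2$. For $\sinh\xi=0,\ 0.5,\ 0.75,\ 1,\ 1.5$, equation (\ref{pt}) gives $P=0.134,\ 0.141,\ 0.161,\ 0.166,\ 0.137$.

At $\xi=0$ the two jets fail together. For $p_T^W\ge40$ GeV at most one can fail. The pair acceptances at these five points are therefore 0.87, 0.72, 0.68, 0.67 and 0.73. We use
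\[
A_{jj}=0.70 .
\]

\subsection{Signal Selection}

The tag jet, the lepton rapidity and the missing momentum depend on the production process $eq\to\nu q'H$. Let the quark have momentum fraction $x$, and put $\hat s=xs$. Suppose the neutrino keeps a fraction $1-z$ of the electron's $E-p_z$, and the quark keeps a fraction $1-\zeta$ of its own $E+p_z$. If $Q_1^2$ and $Q_2^2$ are the $W$ virtualities, the transverse momenta of the neutrino and the tag jet satisfy
\[
k_T^2=(1-z)Q_1^2,\qquad j_T^2=(1-\zeta)Q_2^2 .
\]
The Higgs mass shell condition is
\[
z\zeta\hat s+D=\mathcal M^2,\qquad \mathcal M^2=M^2+Q_1^2+Q_2^2,\qquad D=\frac{Q_1^2Q_2^2}{\hat s}-2\,\mathbf k_T\cdot\mathbf j_T .
\]
The squared amplitude [6] is proportional to
\[
\frac{\hat s\,T}{(Q_1^2+m^2)^2(Q_2^2+m^2)^2},
\]
where $T=(1-z)(1-\zeta)\hat s$ for antiquarks, and $T$ has the additional term $D$ for quarks. We drop $D$. Its first term is typically at most about 1\% of $\mathcal M^2$, and its second averages to zero at first order.

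Phase space is flat in $z$, $\zeta$, $Q_1^2$ and $Q_2^2$. With $v_i=Q_i^2/(Q_i^2+m^2)$, the unpolarized cross section becomes
\begin{equation}\label{prod}
d\sigma=\sigma_0\,F(x)\frac{dx}{x}\,dv_1\,dv_2\,(1-z)\Big(1-\frac rz\Big)\frac{dz}{z},
\qquad r=\frac{\mathcal M^2}{xs},\quad \zeta=\frac rz .
\end{equation}
Here $\sigma_0=G_F^3m^4/(4\sqrt2\pi^3)=147$ fb and $F=x(u+c+\bar d+\bar s)$. The integral over $r<z<1$ is
\[
L(r)=(1+r)\ln(1/r)-2(1-r).
\]
We integrate over $\ln x$ in steps of $\ln2$. Table 3 lists rounded, representative values of $F$ at the scale $m$. Only their ratios enter the acceptance.

From the table, the logarithmic slope of $\int FL\,dx/x$ with respect to $\mathcal M^2$ is $-1.2$. We approximate it by $-1$, so that $(v_1,v_2)$ has density proportional to $m^2/\mathcal M^2$. Integration over $v_1$ gives
\[
I(C)=\frac1{C-1}-\frac{\ln C}{(C-1)^2},\qquad C=\frac{M^2+Q_2^2}{m^2},
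\]
and Simpson's rule gives $\int_0^1I\,dv_2=0.184$. The density of $v_2$ is decreasing, with maximum $0.266/0.184=1.45$. The mean of $\mathcal M^2$ is $m^2/0.184$, and we use this value in $r$, so that $r=0.021/x$.

As a check, (\ref{prod}) now gives $147\ln2\sum FL=97$ fb. This is within 12\% of the published 110 fb, with no parameter fitted.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$x$ & $F$ & $r$ & $L$ & Weight & $G/L$ & $t$ & $A_{\rm tag}$\\
\hline
0.03 & 1.35 & 0.700 & 0.006 & 0.009 & 0 & -- & --\\
0.06 & 1.00 & 0.350 & 0.117 & 0.123 & 0.64 & 0.134 & 0.83\\
0.12 & 0.73 & 0.175 & 0.398 & 0.306 & 0.79 & 0.108 & 0.86\\
0.24 & 0.45 & 0.0875 & 0.824 & 0.391 & 0.76 & 0.095 & 0.87\\
0.48 & 0.12 & 0.0438 & 1.354 & 0.171 & 0.65 & 0.32 & 0.65\\
\hline
\end{tabular}

\smallskip
Table 3: Production Integral, with Weights Proportional to $FL$
\end{center}

\emph{Lepton rapidity.} The Higgs has $E-p_z=2E_ez(1-\zeta Q_2^2/\mathcal M^2)$. Its squared transverse mass, averaged over azimuth, is $M^2+k_T^2+j_T^2$. In the slowly varying factors we insert $\langle z\rangle=\langle\zeta\rangle=0.40$ and $\langle Q_i^2\rangle=9750$ GeV$^2$, which gives a Higgs rapidity $y_H=\ln(1.55/z)$. An isotropic lepton has $\eta<2.5$ with probability
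\[
\tfrac12\big[1+\tanh(2.5-y_H)\big]=\frac{z^2}{z^2+z_0^2},\qquad z_0=0.13 .
\]
Losses at $\eta<-2.5$ are negligible.

\emph{Choice of tag jet.} On average the $W^-$ carries about $2/3$ of the Higgs $E+p_z$, and its leading jet carries about $3/4$ of that. We therefore count the scattered quark as correctly tagged when $1-\zeta>\zeta/2$, that is, when $z>3r/2$. Together with the rapidity cut, this replaces $L$ by
\[
G(r)=\int_{3r/2}^1\frac{(1-z)(z-r)}{z^2+z_0^2}\,dz ,
\]
which is taken to be zero for $r>2/3$.

\emph{Tag jet cuts.} The jet fails the $p_T$ cut when $Q_2^2/m^2<(20\text{ GeV})^2/[m^2(1-\zeta)]$. Let $t$ be the average of the right-hand side over $3r/2<z<1$ with the weight (\ref{prod}). Since the density of $v_2$ is at most 1.45 and $t/(1+t)$ is concave, the acceptance within our approximations is at least
\[
A_{\rm tag}=1-1.45\,\frac{t}{1+t}.
\]
The cut $\eta_j<5$ reads $j_T>94(1-\zeta)x$ GeV. It matters only in the last row, where we use its strongest form, $\zeta=0$, giving $t=0.32$. The weighted sum of $(G/L)A_{\rm tag}$ is
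\[
A_{\rm prod}=0.60 .
\]

\emph{Missing momentum.} We approximate it by $k_T$. The same formula, with a 15 GeV threshold and $\langle(1-z)^{-1}\rangle=2.2$, gives $A_{\rm miss}=0.90$.

The expected signal is therefore
\begin{equation}\label{S}
S=N\,A_\ell A_{jj}A_{\rm prod}A_{\rm miss}\,\epsilon_\ell\epsilon_W\epsilon_{\rm sep}=2800\times0.165\simeq460 .
\end{equation}

\section{Signal to Background Comparison}

In the backgrounds of Section 3 the lepton comes from an essentially on-shell $W^+$. Let $\chi$ be the rapidity of the dijet in the rest frame of this $W^+$, and let $\theta$ be the angle between the lepton and the dijet in that frame. Then
\[
E_\ell=\frac m2(\cosh\chi-\sinh\chi\cos\theta).
\]
Cut 5 is therefore equivalent to
\[
\cos\theta>\frac{\cosh\chi-1}{\sinh\chi}=\tanh\frac\chi2\equiv\beta .
\]
This is a cap covering a fraction $u=(1-\beta)/2$ of the sphere.

Quantize the $W^+$ spin along the axis of the cap. Off-diagonal elements of its density matrix vanish on integration over azimuth. The three diagonal states have distributions $\frac38(1+\cos\theta)^2$, $\frac34\sin^2\theta$ and $\frac38(1-\cos\theta)^2$. If their populations are $f_+$, $f_0$ and $f_-$, the probability of passing is
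\begin{equation}\label{cap}
P=f_+\big[1-(1-u)^3\big]+f_0\,(3u^2-2u^3)+f_-\,u^3 .
\end{equation}
This holds for every production mechanism. For an unpolarized $W^+$ it reduces to $P=(1-\beta)/2$, which never exceeds one half. For any polarization, $P\le1-(1-u)^3$.

When $m_{jj}=m$, we have $\beta^2=1-4m^2/m_{Wjj}^2$. A spectrum $dN/dm_{Wjj}\propto\beta\,m_{Wjj}^{-n}$ then gives $\beta$ a density proportional to $\beta^2(1-\beta^2)^{(n-3)/2}$. For an unpolarized $W^+$,
\[
\langle P\rangle=\frac18,\quad\frac3{16},\quad\frac{29}{128}\qquad\text{for}\quad n=3,\ 5,\ 7,
\]
so the dependence on $n$ is mild. For $n=5$ the first three moments of $\beta$ are $5/8$, $3/7$ and $5/16$. The least favourable polarization then gives $1-\langle(1+\beta)^3\rangle/8=0.44$.

\subsection{Selection Efficiencies}

Three assumptions are needed to turn these formulae into background yields.

\medskip\noindent
\textbf{(A) Dijet mass.} A fraction 0.20 of the $W^+$ plus jets sample passes cut 4. In [4], a window from 75 to 85 GeV keeps 0.341 fb out of 5.576 fb, which corresponds to 0.122 for our wider window. We use a larger value because the jet pair may be chosen differently there.

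\medskip\noindent
\textbf{(B) Lepton energy.} Events in the window pass cut 5 with probability $3/16$. This corresponds to $n=5$ and an unpolarized $W^+$, and neglects any bias from the lepton acceptance. The growth with $E_e$ in Table 1 suggests a luminosity per logarithmic mass interval falling as the third power of the mass. A constant partonic cross section would then give $n\simeq4$, and we allow one more power.

\medskip\noindent
\textbf{(C) Other sources.} The chain $W\to\tau\to\ell$ gives 0.176 leptons per prompt lepton. These are softer, so they pass cut 5 more often and the $p_T$ cut less often. We assign them twice the prompt efficiency. We also allow 200 events for top pairs, $Z$ and Higgs decays to $\tau$ pairs, and non-prompt or misidentified leptons. This number is an allowance and has not been calculated.

\medskip
For scale, suppose that the $b$ veto passes 10\% of top pairs and that they otherwise behave like $W^+$ plus jets. Each 0.1 pb of $t\bar t$ production then adds about 70 events. Scaling the deep inelastic value of 0.02 pb in [3] by the photon flux suggests about 0.05 pb. The much larger photoproduction value of 0.7 pb quoted there would give 490 events, which is covered by the doubled background considered below.

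\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Source & Events & Cut 4 & Cut 5 & Selected\\
\hline
Photoproduced $W^+$ plus jets & 16060 & 0.20 & 3/16 & 572\\
Charged current & 977 & 0.75 & 3/16 & 131\\
$\gamma\gamma\to W^+W^-$ & 1800 & 0.75 & 3/16 & 240\\
$W^+\to\tau^+\to\ell^+$ & & & & 332\\
Allowance & & & & 200\\
\hline
Total & & & & 1475\\
\hline
\end{tabular}

\smallskip
Table 4: Expected Background in 1 ab$^{-1}$ (Selected Yields Include $\epsilon_\ell$)
\end{center}

A counting experiment with known background has a relative error $\delta_\ell=\sqrt{S+B}/S$ on $\mu$. A veto on isolated leptons makes the four-jet sample disjoint from ours. Treating the two errors as independent, the combined error is
\begin{equation}\label{comb}
\delta_{\rm comb}=\big[(6.2\%)^{-2}+\delta_\ell^{-2}\big]^{-1/2}.
\end{equation}
Table 5 gives the central result and the effect of changing the assumptions.

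\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Case & $S$ & $B$ & $S/\sqrt B$ & $\delta_\ell$ & $\delta_{\rm comb}$\\
\hline
Central & 460 & 1475 & 12.0 & 9.6\% & \textbf{5.2\%}\\
Window fraction 0.122 & 460 & 1175 & 13.4 & 8.8\% & 5.1\%\\
Steeper spectrum, $n=7$ & 460 & 1740 & 11.0 & 10.2\% & 5.3\%\\
Least favourable polarization & 460 & 3200 & 8.1 & 13\% & 5.6\%\\
$S$ down 20\%, $B$ doubled & 368 & 2950 & 6.8 & 16\% & 5.8\%\\
Cuts 4 and 5 omitted & 700 & 23000 & 4.6 & 22\% & 6.0\%\\
\hline
\end{tabular}

\smallskip
Table 5: Expected Statistical Sensitivity in 1 ab$^{-1}$
\end{center}

The last row uses neither (A) nor (B). Its signal follows from (\ref{S}) with $A_\ell=0.77$ and $\epsilon_W=1$. Its background is the whole of the three samples, multiplied by $1.176\,\epsilon_\ell$, plus an allowance of 2000 events. Its purity is only 3\%, so cuts 4 and 5 are essential in practice.

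An uncertainty $\kappa$ in the background normalization adds $(\kappa B)^2$ to the variance. The central combined error becomes 5.5\% for $\kappa=2\%$ and 5.9\% for $\kappa=5\%$. The dijet mass sidebands and the events failing cut 5 provide control samples for this normalization.

\section{Conclusion}

A positive lepton, a hadronic $W$ and the cut $E_\ell<m_W/2$ select about 460 $H\to WW^*$ events over 1475 background events at the LHeC. The statistical significance is $S/\sqrt B=12$, compared with 3.8 in [11], and $S/B$ is more than a hundred times larger. The channel alone does not match the multivariate four-jet analysis of [2]. Together they give $\delta\mu/\mu=5.2\%$ in place of 6.2\%, a gain equivalent to about 40\% more luminosity.

Equations (\ref{w}), (\ref{pt}) and (\ref{cap}) are exact at tree level under their stated conditions. The event counts are estimates, and the improvement is conditional on the detector efficiencies and on assumptions (A)--(C). We have omitted parton showers, higher-order corrections, resolved photons and the dependence of photoproduction on the beam polarization. A detector-level simulation is needed to test these points, especially the rate of non-prompt leptons.

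The thresholds (\ref{fid}) were chosen to match the published backgrounds and have not been optimized. We have also left unused the decays in which the leptonic $W$ is on shell. In those events the second neutrino can raise the lepton transverse mass above $m_W$, which offers a further way to reject photoproduction.

\section*{References}

\noindent [1] K. Agashe, R. Franceschini and D. Kim. A simple, yet subtle ``invariance'' of two-body decay kinematics. \textit{Phys. Rev. D} 88:057701, 2013.

\noindent [2] P. Agostini et al. The Large Hadron-Electron Collider at the HL-LHC. \textit{J. Phys. G} 48:110501, 2021. arXiv:2007.14491.

\noindent [3] F. Ahmadova et al. The Large Hadron electron Collider as a bridge project for CERN. arXiv:2503.17727, 2025.

\noindent [4] C. Blaksley, M. Blennow, F. Bonnet, P. Coloma and E. Fernandez-Martinez. Heavy neutrinos and lepton number violation in $\ell p$ colliders. arXiv:1105.0308, 2011.

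\noindent [5] V. M. Budnev, I. F. Ginzburg, G. V. Meledin and V. G. Serbo. The two-photon particle production mechanism. \textit{Phys. Rept.} 15:181, 1975.

\noindent [6] R. N. Cahn and S. Dawson. Production of very massive Higgs bosons. \textit{Phys. Lett. B} 136:196, 1984.

\noindent [7] B. A. Dobrescu and J. D. Lykken. Semileptonic decays of the standard Higgs boson. \textit{JHEP} 04:083, 2010.

\noindent [8] I. F. Ginzburg, G. L. Kotkin, S. L. Panfil and V. G. Serbo. \textit{Nucl. Phys. B} 228:285, 1983.

\noindent [9] G. Ingelman and J. Rathsman. Heavy Majorana neutrinos at $ep$ colliders. \textit{Z. Phys. C} 60:243, 1993.

\noindent [10] W.-Y. Keung and W. J. Marciano. Higgs-scalar decays: $H\to W^\pm+X$. \textit{Phys. Rev. D} 30:248, 1984.

\noindent [11] H. Williams. Search for the $H\to W^+W^-$ process at the LHeC experiment. arXiv:2002.00926, 2020.

\end{document}
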